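# A self-referential proof of the Borel inseparability of game tree languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hummel, Michalewski and Niwiński proved that no Borel set separates the game tree language $W_{0,1}$ from its dual $W'_{0,1}$. Their proof reduces the statement to the strictness of the Borel hierarchy. We give a short proof that uses only the definition of a Borel set. Given a Borel set $C$, we write the sentence "this tree is not in $C$" on the binary tree, and $C$ misclassifies the result. An independent supplement proves directly that the two languages form a complete pair of co-analytic sets.

## 1. Introduction

Let $\Sigma=\{\exists,\forall\}\times\{0,1\}$. A *node* is a word $v\in\{L,R\}^*$, and its *depth* is its length $|v|$. A *tree* is a map $t:\{L,R\}^*\to\Sigma$. The set $T$ of trees carries the usual Cantor topology, in which a basic open set prescribes finitely many labels.

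A tree defines a game. The first component of $t(v)$ says whether Eve ($\exists$) or Adam ($\forall$) owns $v$, and the second is the *colour* of $v$. The owner of the current node moves to one of its two children, and the play continues forever. Put

$$
\begin{aligned}
W&=\{t:\text{from the root, Eve can force the colours to be eventually }0\},\\
W'&=\{t:\text{from the root, Adam can force the colours to be eventually }1\}.
\end{aligned}
$$

These are the disjoint co-Büchi languages $W_{0,1}$ and $W'_{0,1}$ of [4].

**Theorem 1** (Hummel, Michalewski, Niwiński [4]). *There is no Borel set $C$ with $W\subseteq C\subseteq T\setminus W'$.*

### Previous work

The simplest earlier proof known to me is the original one. It first constructs, for every Borel set $B$, a continuous map sending $B$ into $W$ and the complement of $B$ into $W'$. Every Borel set is then a continuous preimage of any separator. A Borel separator would therefore bound the ranks of all Borel sets, contradicting the strictness of the Borel hierarchy. That theorem is cited. Its standard proof constructs universal sets by transfinite recursion and then diagonalises [5, §22].

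Arnold, Michalewski and Niwiński [2] extended the failure of separation to the higher classes $\Sigma_n$ of the alternating index hierarchy. Their theorem concerns separators recognised by automata. Leach [6] recently characterised Borel separability by a cut-and-choose game, and used it to prove combinatorially that infinite parity functions and the set of ill-founded trees are not Borel.

### What is new

The contribution is the proof in Section 2. It defines one explicit counterexample to a proposed separator and checks it by one induction. It cites no theorem, and it uses no continuous reductions, Borel ranks, universal sets or determinacy.

Three ideas are borrowed.

- Describing Borel sets by infinitary formulas, also called Borel codes or infinite circuits, and evaluating them by games is classical; see [6, 8] for the circuit formulation.
- Representing a countable disjunction by a path labelled $(\exists,1)$ comes from [4].
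- Diagonalising with a tree that encodes a game about itself is Arnold's method for the $\mu$-calculus hierarchy [1]; see also [2, 3].

Here that diagonalisation is applied to the Borel code of the separator itself, which makes the hierarchy theorem unnecessary.

## 2. The proof

*Formulas* are defined inductively. For each node $w$ and letter $a\in\Sigma$ there is an *atom* $[w:a]$, which is true of a tree $t$ when $t(w)=a$. If $\psi_0,\psi_1,\dots$ are formulas, then so are $\bigvee_n\psi_n$ and $\bigwedge_n\psi_n$, with the usual meaning. Finite disjunctions and conjunctions are obtained by repeating a term.

Every Borel set is defined by a formula. Indeed, the negation of an atom is a disjunction of three atoms, so by De Morgan's laws the definable sets form a $\sigma$-algebra. This $\sigma$-algebra contains the countably many basic open sets, and hence all Borel sets.

**Proof of Theorem 1.** Let $C$ be Borel, and let $\varphi$ define $T\setminus C$.

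*The tree.* Attach a formula $\varphi_v$ to every node $v$, starting with $\varphi$ at the root. A disjunction $\psi_0\vee\psi_1\vee\cdots$ passes $\psi_0$ to the left child and $\psi_1\vee\psi_2\vee\cdots$ to the right child. A conjunction splits in the same way. An atom is copied to both children. Now define

$$
t(v)=
\begin{cases}
(\forall,0)&\text{if $\varphi_v$ is a conjunction,}\\
(\forall,0)&\text{if $\varphi_v=[w:a]$, where $|w|<|v|$ and $t(w)=a$,}\\
(\exists,1)&\text{otherwise.}
\end{cases}
\tag{$*$}
$$

Because of the condition $|w|<|v|$, this is an ordinary recursion on depth. Below, "true" and "false" refer to this one tree $t$.

*Claim. If $\varphi_v$ is true, Eve can force from $v$ that the colours are eventually $0$. If $\varphi_v$ is false, Adam can force from $v$ that they are eventually $1$.*

We use induction on the formula, simultaneously for all nodes that carry it.

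- Let $\varphi_v=[w:a]$. All nodes below $v$ of depth greater than $|w|$ have colour $0$ if the atom is true, and colour $1$ if it is false. Any strategy works.

- Let $\varphi_v=\bigvee_n\psi_n$. The path $v,vR,vR^2,\dots$ is labelled $(\exists,1)$, and its exit $vR^nL$ carries $\psi_n$. If some $\psi_n$ is true, Eve walks to that exit and applies the induction hypothesis. If all are false, she either stays on the path and sees only colour $1$, or takes an exit, where Adam applies the induction hypothesis.

- Let $\varphi_v=\bigwedge_n\psi_n$. The path is now labelled $(\forall,0)$. The preceding argument applies with the players, the colours and the truth values exchanged.

At the root, the claim says

$$
t\notin C\ \Longrightarrow\ t\in W,
\qquad\qquad
t\in C\ \Longrightarrow\ t\in W'.
$$

So either $W\not\subseteq C$, or $C$ meets $W'$. ∎

## 3. Comparison with the original proof

The game argument in the claim is the one used for countable unions in [4]. The original proof goes on to need the continuity of its reductions, the Borel ranks, their behaviour under continuous preimages, and the hierarchy theorem for Cantor space. All of this is replaced by the middle line of $(*)$.

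That line works because the winner ignores any finite part of a play. An atom about $w$ may therefore wait until the play is deeper than $w$ before showing its truth value. By then $t(w)$ has been defined, so the self-reference is not circular.

The reductions of [4] have no such delay, and one cannot simply take their fixed points. For a clopen set $B$, the reduction sends $B$ to a chosen tree $t_0\in W$ and its complement to a chosen tree $t_1\in W'$. If $B$ contains $t_1$ but not $t_0$, this map has no fixed point.

The counterexample $(*)$ is also computable from the syntax tree of $\varphi$. Finding $\varphi_v$ takes $|v|$ splitting steps, after which $t(v)$ needs at most one recursive call, at a smaller depth.

## 4. Supplement: completeness of the pair

This section is not needed for Theorem 1. The conclusion of [4] announces, building on results of Saint Raymond [7], that $(W,W')$ is complete among disjoint pairs of co-analytic sets. The two labels used in $(*)$ give a short direct proof of this too. With these labels, a player who keeps the turn forever loses. We let the players race to produce witnesses, in the spirit of the classical games for comparing well-founded trees.

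We use one standard fact: *every analytic subset of $T$ is the projection of a closed subset of $T\times\omega^\omega$* [5, §14.A].

**Theorem 2.** *For any disjoint co-analytic sets $X,Y\subseteq T$, there is a continuous map $f:T\to T$ with $f^{-1}(W)=X$ and $f^{-1}(W')=Y$.*

**Proof.** Let $N\subseteq\{L,R\}^\omega$ consist of the sequences with infinitely many $L$'s. The map $(n_i)\mapsto R^{n_0}LR^{n_1}L\cdots$ is a homeomorphism from $\omega^\omega$ onto $N$. Choose closed subsets $F_\exists$ and $F_\forall$ of $T\times N$ whose projections are $T\setminus Y$ and $T\setminus X$, respectively.

Fix $s\in T$. A *witness* for player $P$ is an $x\in N$ with $(s,x)\in F_P$. The tree $f(s)$ will use only the labels $(\exists,1)$ and $(\forall,0)$, so it is enough to specify the owners.

Eve owns the root. Suppose that $P$ owns $v$, and let $u$ be the word of moves made by $P$ on the way to $v$. Then $P$ owns $vR$. The opponent owns $vL$ if there is $(s',x')\in F_P$ such that

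- $x'$ begins with $uL$, and
- $s'$ agrees with $s$ at all nodes of depth at most $|v|$.

Otherwise $P$ owns $vL$ as well. Each label of $f(s)$ depends on finitely many labels of $s$, so $f$ is continuous. The game has two properties.

(a) *A player with a witness can avoid keeping the turn forever.* The player plays the successive letters of the witness. It has infinitely many $L$'s, and each one played passes the turn.

(b) *A player $P$ who passes the turn infinitely often has a witness.* The moves of $P$ form a sequence $x\in N$. The pairs $(s',x')\in F_P$ that justify the successive passes converge to $(s,x)$, and $F_P$ is closed.

Suppose $s\in X$. Then $s\notin Y$, so Eve has a witness and Adam has none. Let Eve play her witness. By (b) the turn changes only finitely often, and by (a) it ends with Adam. The colours are eventually $0$, so $f(s)\in W$.

Suppose $s\notin X$. Then Adam has a witness. By (a) he can force infinitely many visits to Eve's nodes, which have colour $1$. So $f(s)\notin W$.

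Thus $f^{-1}(W)=X$. Exchanging the players and the colours in the last two paragraphs gives $f^{-1}(W')=Y$. ∎
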